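\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\eff}{eff}

\begin{document}

\title{Optimal Support Size Testing without Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that $O(\frac{n}{\varepsilon\log n})$ samples suffice to test whether a distribution has at most $n$ atoms or is $\varepsilon$-far from every such distribution. This optimal bound was recently proved by Wang and by Bao, Gao, and Yao, in both cases with polynomial estimators. We use one statistic with closed-form weights instead, and compute its expectation from the Taylor series of the cosine. The same argument yields Wang's pretty good lower bound on support size.
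\end{abstract}

\section{Introduction}

No finite sample reveals how many atoms a distribution has, since any number of them can hide in a set of tiny mass. Property testing avoids this obstacle by asking only about atoms that together carry noticeable mass. For a distribution $p$ on a countable set, let $\Delta_n(p)$ be its total variation distance from the set of distributions with at most $n$ atoms. Throughout, $n \geq 2$, $0<\varepsilon<1$, and logarithms are natural.

\begin{problem}[Support size testing]
From independent samples of an unknown $p$, distinguish with probability at least $2/3$ between
\[
\textup{Yes: } |\supp(p)| \leq n \qquad \text{and} \qquad \textup{No: } \Delta_n(p) \geq \varepsilon .
\]
\end{problem}

Ferreira Pinto Jr.\ and Harms \cite{FPJH25} came within a factor $\log(1/\varepsilon)$ of the lower bound $\Omega(\frac{n}{\varepsilon\log n})$ that follows from work on support size estimation \cite{VV11,WY19}. Wang \cite{Wan26} and, independently, Bao, Gao, and Yao \cite{BGY26} removed this factor. The purpose of this paper is to give a simpler proof of their theorem.

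\begin{theorem}[Optimal support size testing \cite{Wan26,BGY26}] \label{thm:main}
For all $n$ and $\varepsilon$, support size can be tested with $O(\frac{n}{\varepsilon\log n})$ samples. For $\varepsilon$ bounded away from $1$, the sample complexity is $\Theta(\frac{n}{\varepsilon\log n})$.
\end{theorem}

The upper bound is proved from scratch. The matching lower bound is older and, as in \cite{Wan26}, is taken from the estimation literature; Appendix~\ref{app:lower} spells out the deduction.

\subsection{Generalization: Pretty good lower bound on support size}

The proof also recovers Wang's numerical strengthening of Theorem~\ref{thm:main}. Write $\eff_\varepsilon(p)$ for the least support size of a distribution within total variation distance $\varepsilon$ of $p$.

\begin{theorem}[{\cite[Theorem 1.2]{Wan26}}] \label{thm:pretty}
From $O(\frac{n}{\varepsilon\log n})$ samples of an arbitrary $p$, one can compute $\widehat S \in \{1,\dots,n\}$ satisfying
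\[
\min\{\eff_\varepsilon(p),n\} \leq \widehat S \leq |\supp(p)|
\]
with probability at least $2/3$.
\end{theorem}

\subsection{Techniques}

In a sample of size $\Poi(m)$, element $i$ occurs $N_i \sim \Poi(\lambda_i)$ times, where $\lambda_i = mp_i$. A statistic $\sum_i f(N_i)$ with $f(0)=0$ then has expectation
\[
\sum_i \bigl(1-e^{-\lambda_i}K(\lambda_i)\bigr), \qquad K(\lambda)=\sum_{j\geq 0}\bigl(1-f(j)\bigr)\frac{\lambda^j}{j!}.
\]
To count atoms, we want $K$ to drop quickly from $K(0)=1$, while the weights $f(j)$ stay moderate.

\paragraph{The approach of \cite{Wan26}.}
Following \cite{WY19,FPJH25}, Wang takes $K$ to be a rescaled Chebyshev polynomial that is small on an interval $[a,b]$. This calls for estimates below, inside, and above the interval, and for a bound on the coefficients. The right choice of $a$ depends on $p$, so $\Theta(\log\log n)$ such statistics are run together. Small $n$ is treated separately.

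\paragraph{Step 1: An entire function in place of a polynomial.}
Nothing forces the series $K$ to terminate. We choose the Fej\'er kernel of the real line,
\[
K(\lambda)=\Bigl(\frac{\sin 2u}{2u}\Bigr)^2, \qquad u=\frac{\sqrt{\lambda\log n}}{4}.
\]
Each $|1-f(j)|$ is then at most one term of the exponential series for $n^{1/4}$. Moreover, $\sin^2u+\cos^2u=1$ gives $0\leq K\leq 1/(1+u^2)$ on the whole half-line. There is no degree or interval to choose.

\paragraph{Step 2: One statistic for all scales.}
Since $K\geq0$, the statistic never overcounts in expectation. Since $K\leq1/(1+u^2)$, in the No case its expectation exceeds $n$ by $\Omega(n/\log^2 n)$, which dominates its fluctuations. The only exception is when $n+1$ elements are so heavy that all of them are likely to appear in the sample, and then it is enough to count distinct elements.

\subsection{Related work}

The closest works are \cite{BGY26} and \cite{Wan26}. The use of a Fej\'er-type function to keep every expected weight in $[0,1]$ is due to \cite{BGY26}. They solve a more general problem, with set-valued samples, and apply a Fej\'er \emph{polynomial} of logarithmic degree after a first phase that collects observed elements. Our $K$ is a scaling limit of the periodic Fej\'er kernels. From \cite{Wan26} we take the device of subtracting a slack and maximizing with the number of distinct elements, as well as the form of Lemma~\ref{lem:test} and the way both theorems follow from it. Comparing all probabilities with one order statistic, as we do in \eqref{eq:gap}, goes back to \cite{FPJH25}. Weights given by a non-terminating series appear in the Poisson-smoothed Good--Toulmin estimator of \cite{OSW16}, which predicts the number of unseen species. Our contribution is the choice of weights \eqref{eq:f} and the shorter analysis it permits.

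\section{Preliminaries}

Besides the inequalities of Markov and Chebyshev, we use two standard facts.

\begin{fact}[Poissonization] \label{fact:poi}
Among $M\sim\Poi(m)$ independent samples of $p$, the numbers of occurrences $N_i$ are independent, and $N_i\sim\Poi(mp_i)$.
\end{fact}

\begin{fact} \label{fact:tail}
If $p_1\geq p_2\geq\cdots$ and $r\geq1$, then $\Delta_r(p)=\sum_{i>r}p_i$.
\end{fact}

Indeed, a distribution supported on a set $A$ is at distance at least $1-p(A)$ from $p$, and $p$ conditioned on $A$ attains this distance.

\section{The Tester} \label{sec:tester}

With no attempt at good constants, put
\[
L=\log n, \qquad m=\frac{2^{15}n}{\varepsilon L}, \qquad \tau=100\,n^{3/4},
\]
and define the weights
\begin{equation} \label{eq:f}
f(j)=1-\frac{2\,j!\,(-L)^j}{(2j+2)!}, \qquad j=0,1,2,\dots
\end{equation}
Draw $M\sim\Poi(m)$ samples, let $N_i$ count the occurrences of $i$, and compute
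\[
D=|\{i : N_i>0\}|, \qquad Z=\sum_i f(N_i), \qquad \widetilde S=\max\{D,\;Z-\tau\}.
\]
As $f(0)=0$, only observed elements contribute to $Z$. Answer ``Yes'' exactly when $\widetilde S\leq n$.

\section{Correctness}

\begin{lemma} \label{lem:weights}
We have $|f(j)|\leq2n^{1/4}$ for all $j$. If $N\sim\Poi(\lambda)$ with $\lambda>0$, then
\[
\max\Bigl\{1-e^{-\lambda},\;\frac{L\lambda}{L\lambda+16}\Bigr\}\leq\E[f(N)]\leq1 .
\]
\end{lemma}

\begin{proof}
Since $(2j+2)!\geq2\prod_{i=1}^j(2i)(2i+1)\geq2\cdot4^j(j!)^2$, we get $|1-f(j)|\leq(L/4)^j/j!\leq e^{L/4}=n^{1/4}$, and the first claim follows.

Next, let $u=\sqrt{L\lambda}/4$. Then $\E[f(N)]=1-e^{-\lambda}K$, where, by the cosine series,
\[
K=\sum_{j\geq0}\frac{2(-L\lambda)^j}{(2j+2)!}=\frac{1-\cos4u}{8u^2}=\frac{\sin^2u\,\cos^2u}{u^2}.
\]
Adding the inequalities $K\leq\cos^2u$ and $u^2K\leq\sin^2u$ shows that $0\leq K\leq\frac{1}{1+u^2}=\frac{16}{L\lambda+16}\leq 1$, which gives the second claim.
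\end{proof}

\begin{lemma} \label{lem:test}
\textup{(a)} If $|\supp(p)|\leq n$, then $\Pr[\widetilde S>|\supp(p)|]\leq0.1$.

\noindent\textup{(b)} If $\Delta_r(p)\geq\varepsilon$ for an integer $1\leq r\leq n$, then $\Pr[\widetilde S\leq r]\leq0.1$.
\end{lemma}

\begin{proof}
Label the support so that $p_1\geq p_2\geq\cdots$, and write $\lambda_i=mp_i$ and $\mu=\E[Z]$. The mean and variance of $Z$ can be computed term by term even for infinite support, because $\sum_i|f(N_i)|\leq2n^{1/4}M$ is square-integrable. By Fact~\ref{fact:poi}, $f(0)=0$, and Lemma~\ref{lem:weights},
\begin{equation} \label{eq:var}
\Var[Z]\leq\sum_i\E[f(N_i)^2]\leq4\sqrt n\sum_i(1-e^{-\lambda_i})\leq4\sqrt n\,\mu .
\end{equation}

(a) We always have $D\leq|\supp(p)|$, and Lemma~\ref{lem:weights} gives $\mu\leq|\supp(p)|\leq n$. So the event in question implies $Z>\mu+\tau$. By \eqref{eq:var} and Chebyshev's inequality, its probability is at most $4n^{3/2}/\tau^2<0.1$.

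(b) By Fact~\ref{fact:tail}, $\sum_{i>r}\lambda_i\geq m\varepsilon$. There are two cases, according to the size of $t=\lambda_{r+1}$.
\begin{enumerate}
\item $t\geq5L$. If $D\leq r$, then one of the first $r+1$ elements is missing from the sample. This has probability at most $(r+1)e^{-t}\leq(n+1)n^{-5}<0.1$.

\item $t<5L$. Apply Lemma~\ref{lem:weights}, and use $\lambda_i\geq t$ for $i\leq r$ and $\lambda_i\leq t$ for $i>r$:
\begin{equation} \label{eq:gap}
\mu\geq\sum_i\frac{L\lambda_i}{L\lambda_i+16}\geq\frac{rLt+Lm\varepsilon}{Lt+16}=r+\frac{2^{15}n-16r}{Lt+16}\geq r+\frac{32000\,n}{160\,n^{1/4}}=r+2\tau .
\end{equation}
The last inequality holds because $Lt+16\leq160(1+L^2/32)\leq160\,e^{L/4}$. Thus $d=\mu-r-\tau$ satisfies $d\geq\tau$ and $\mu\leq n+2d$. By \eqref{eq:var} and Chebyshev's inequality,
\[
\Pr[Z-\tau\leq r]=\Pr[Z\leq\mu-d]\leq\frac{4\sqrt n\,(n+2d)}{d^2}\leq\frac{4n^{3/2}}{\tau^2}+\frac{8\sqrt n}{\tau}<0.1 .
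\]
\end{enumerate}
Since $\widetilde S\leq r$ requires both $D\leq r$ and $Z-\tau\leq r$, part (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:test} with $r=n$, the tester errs with probability at most $0.1$. To bound the number of samples in the worst case, give an arbitrary answer without sampling whenever $M>10m$. By Markov's inequality this adds at most $0.1$ to the error. Hence $10m=O(\frac{n}{\varepsilon\log n})$ samples suffice. For optimality, see Appendix~\ref{app:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretty}]
Output $\widehat S=\min\{n,\max\{1,\lceil\widetilde S\rceil\}\}$. The bound $\widehat S\leq|\supp(p)|$ is automatic if $|\supp(p)|>n$, and otherwise fails with probability at most $0.1$ by Lemma~\ref{lem:test}(a). Now let $r=\min\{\eff_\varepsilon(p),n\}-1$. The bound $\widehat S\geq r+1$ is automatic if $r=0$. Otherwise $\Delta_r(p)\geq\varepsilon$, and the bound fails with probability at most $0.1$ by Lemma~\ref{lem:test}(b). With $M$ capped as above, the total failure probability is at most $0.3<1/3$.
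\end{proof}

\appendix

\section{Proof of the Lower Bound in Theorem \ref{thm:main}} \label{app:lower}

It is noted in \cite{FPJH25,Wan26} that the lower bound follows from \cite{VV11,WY19}, and a direct proof for $\varepsilon<1/32$ is given in \cite{BGY26}. For completeness, we derive it from the following published result. That result is proved by Le Cam's method, so it also covers randomized estimators.

\begin{fact}[{\cite[Theorem 2]{WY19}}] \label{fact:WY}
Fix $0<c<1/2$ and let $k\geq1/c$. Suppose that, for every distribution $q$ whose nonzero probabilities are all at least $1/k$, an estimator finds $|\supp(q)|$ with additive error less than $ck$ with probability at least $0.9$. Then it uses $\Omega_c(k/\log k)$ samples.
\end{fact}

Fix an integer $h\geq1$ and assume $\varepsilon\leq\frac{2h-1}{2h+1}$. Consider a tester that uses $T$ samples. By majority vote, at the cost of a constant factor, we may assume that its error probability is at most $0.05$. Set
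\[
k=(2h+1)n, \qquad \eta=\frac{2h+1}{2h-1}\,\varepsilon\leq\min\{1,3\varepsilon\}.
\]
Given $q$ as in Fact~\ref{fact:WY}, let $s=|\supp(q)|\leq k$. Run the tester on the distribution $p$ that draws from $q$ with probability $\eta$ and otherwise returns one fixed new symbol. If $s<n$, then $p$ is a Yes instance. If $s\geq2hn$, then any $n$ elements miss at least $(2h-1)n$ atoms of $q$, so $\Delta_n(p)\geq\eta(2h-1)n/k=\varepsilon$ and $p$ is a No instance.

Estimate $s$ by $hn$ if the answer is ``Yes'' and by $(h+1)n$ if it is ``No''. Unless the tester errs, ``Yes'' implies $0\leq s<2hn$ and ``No'' implies $n\leq s\leq(2h+1)n$. In both cases the estimate is off by at most $hn=\frac{h}{2h+1}k$.

The simulation uses $\eta T$ samples of $q$ in expectation. By Markov's inequality, aborting it when it needs more than $20\eta T$ of them adds at most $0.05$ to the failure probability. Fact~\ref{fact:WY}, with any fixed $c$ strictly between $\frac{h}{2h+1}$ and $\frac12$, now gives $60\,\varepsilon T\geq20\,\eta T=\Omega_h(n/\log n)$. Therefore $T=\Omega_h(\frac{n}{\varepsilon\log n})$. \qed

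\end{document}
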